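# Non-saturating weak-localization magnetoconductance in 2D systems with small-angle scattering: analytical results

Claude

*Autonomous unpublished manuscript*

**Abstract.** The magnetoconductance due to weak localization is calculated beyond the diffusion approximation for scattering rates with a forward peak $|\vartheta|^{-1-\alpha}$. At high field it stays bounded if $\alpha<1$. If the backscattering rate is nonzero, it grows as $\ln B$ for $\alpha=1$ and as $B^{(\alpha-1)/(2\alpha+1)}$ for $1<\alpha\le2$, with coefficients that are found explicitly. The case of unscreened ionized impurities ($\alpha=1$) is solved exactly for any classically weak field and any phase-breaking length. There the prefactor of $\ln B$ falls from 1 in the diffusion regime to $1/6$ in the ballistic one. A smooth potential combined with point defects ($\alpha=2$) gives a $B^{1/5}$ law.

## I. Introduction

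A perpendicular magnetic field dephases the two waves that go round a closed path in opposite senses, and so raises the conductivity of a disordered 2D layer. Let $l$ be the transport mean free path, $l_\varphi$ the phase-breaking length, $\gamma=l/l_\varphi$, $b=B/B_{tr}$ with $B_{tr}=\hbar c/2el^2$, and $G_0=e^2/2\pi^2\hbar$. For $b,\gamma\ll1$ the magnetoconductance is [1]

$$\frac{\Delta\sigma}{G_0}=\psi\Big(\frac12+\frac\gamma b\Big)-\psi\Big(\frac12+\frac1b\Big)-\ln\gamma .\tag{1}$$

For isotropic scattering it is also known at arbitrary $b$ [2–4]. At $b\gg1$ only small triangular paths survive, and $\Delta\sigma$ approaches a constant as $b^{-1/2}$.

Scattering in semiconductors is usually far from isotropic. Germanenko, Larionova, Minkov and Negashev [5] simulated a structure with a remote doping layer. They found that up to $b=5$ the anisotropy changes $\Delta\sigma$ little, and that Eq. (1) fits the curves with a reduced prefactor and a shifted $\gamma$. A later simulation [6] showed that anisotropy makes the saturation set in earlier. The exact solutions for anisotropic scattering that we know of concern collision integrals with a few angular harmonics [7,8]. Paths with one backscattering, broadened by a smooth potential, have been considered for the interaction correction [9]. To our knowledge, their role in weak localization has not been examined.

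Here we show that such paths can remove the saturation altogether, and that Coulomb scattering lies exactly at the threshold. The main results are the high-field law (12) and the exact Coulomb solution (17), (18). Our starting point is the usual diagrammatic expression of first order in $1/k_Fl$. Everything else is derived from it analytically.

## II. Calculation details

### A. Model

Lengths are measured in units of $l$ and times in units of $l/v_F$. We use the Born approximation and let $k_Fl\to\infty$ at fixed $b$ and $\gamma>0$. The direction $\mathbf n=(\cos\theta,\sin\theta)$ jumps by an angle $\vartheta$ at the rate $w(\vartheta)d\vartheta$, with $w$ even. It may also diffuse with a coefficient $D_0$. The collision operator $L$ has eigenfunctions $e^{im\theta}$ and eigenvalues

$$\lambda_m=D_0m^2+\int_{-\pi}^{\pi}w(\vartheta)(1-\cos m\vartheta)\,d\vartheta,\qquad\lambda_1=1 .$$

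The Cooperon is $C=(\gamma+L+i\mathbf n\cdot\boldsymbol\Pi)^{-1}$, where $[\Pi_x,\Pi_y]=ib$.

We first recall how $C$ enters the conductivity, following Refs. [4,8]. Take $D_0=0$ and a finite total scattering rate. Let $g$ be the ballistic propagator, $\hat w$ the impurity line, and $T=\hat w+\hat wg\hat w+\dots$ the maximally crossed ladder. A dressed current vertex between $G^R$ and $G^A$ reduces to $in_x(G^R-G^A)$.

The backscattering diagram then gives $gT+Tg=C\hat w+\hat wC$, with the factor $n_x^2$. The two nonbackscattering diagrams give $gTg=C-g$, multiplied by one more impurity line and by $-2n_xn_x'$. The term $g$ contains no closed path.

Each diagram is therefore the amplitude to leave a point along $\mathbf n'$ and return along $-\mathbf n$, multiplied by $w(\phi)$, where $\phi$ is the angle between $\mathbf n$ and $\mathbf n'$. The vertex factors add up to $(n_x-n_x')^2$, whose orientation average is $1-\cos\phi$. Hence

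$$\frac{\Delta\sigma}{G_0}=\langle\!\langle1-\cos bS\rangle\!\rangle,\qquad
\langle\!\langle F\rangle\!\rangle=4\pi^2\int_0^\infty dt\,e^{-\gamma t}\big\langle\delta^2(\mathbf r)\,V(\phi)\,F\big\rangle ,\tag{2}$$

$$V(\phi)=D_0\,\delta(\phi)+w(\phi)(1-\cos\phi),\qquad\int V\,d\phi=1 .\tag{3}$$

The average is over paths of length $t$, with displacement $\mathbf r$, algebraic area $S$, and $\phi=\theta(t)-\theta(0)-\pi$. The term with $D_0$ is the limit of a narrow forward peak.

For constant $w$ and $D_0=0$, Eq. (2) is the result of Ref. [4]. For any $w$ it has the universal diffusion limit. It does not contain the total rate, and we apply it to the following kernels.

- **$0<\alpha<2$.** Here $D_0=0$, and $|\vartheta|^{1+\alpha}w(\vartheta)$ is Lipschitz on $[0,\pi]$, with value $c>0$ at zero. We put $D=\pi c/[\Gamma(1+\alpha)\sin(\pi\alpha/2)]$.
- **$\alpha=2$.** Here $D_0=D>0$, and $w$ is bounded and Lipschitz.

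In both cases $\lambda_m\simeq D|m|^\alpha$ at large $m$. We write $w_\pi=w(\pi)$. The signs $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds with constants independent of $b$ and of the running variables.

### B. Paths of finite total weight

Fix a small number $\eta$ and a much smaller number $\delta$. Call a jump a *kink* if $|\vartheta|>\delta$. For $\alpha=2$, call every jump a kink. Kinks have a finite total rate $\Lambda$ and a bounded angular density. A superscript 0 refers to the motion without kinks, for which still $\lambda_m^0\asymp|m|^\alpha$.

A path with one kink has two *legs*: the part before the kink, and the part after it read backward. A path without kinks is a single leg. Continue each leg by independent kink-free motion, which changes no weight. Let $M(s)$ be the largest angle by which a leg has turned from its initial direction up to time $s$. Closed paths fall into three classes:

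- class I: two or more kinks;
- class II: at most one kink, and either $t>1$ or $M(t)>\eta$;
- class III: all the others. These need one kink in order to close, and we call them *thin loops*.

We now show that classes I and II have finite weight $\langle\!\langle1\rangle\!\rangle$. Their contribution to Eq. (2) is then bounded uniformly in $b$.

**Class I.** Replace the angular densities of the first and last kinks by their maximum $w_{\max}$. These two kinks then project onto $m=0$. The Fourier coefficients of $V$ do not exceed 1 in modulus, so

$$\langle\!\langle1\rangle\!\rangle_{\rm I}\le(2\pi w_{\max})^2\int_0^\infty q\,dq\;C_{00}(q)\sum_m|C^0_{m0}(q)|^2 ,\tag{4}$$

where $C(q)=(\gamma+L+iq\cos\theta)^{-1}$ and $C^0(q)=(\gamma+\Lambda+L^0+iq\cos\theta)^{-1}$.

Each is the inverse of a tridiagonal matrix with diagonal $d_m\asymp(1+|m|)^\alpha$. Its zeroth column is $(-i)^{|m|}f_{|m|}$, where

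$$d_0f_0+qf_1=1,\qquad q(f_{m-1}-f_{m+1})=2d_mf_m\quad(m\ge1).\tag{5}$$

The ratios $f_m/f_{m-1}$ are continued fractions with positive elements, so $f_m>0$. Hence $f_1\le1/q$ and $f_{m+1}\le f_{m-1}$.

Multiply the recurrence by $f_{m-1}+f_{m+1}$. Summing over odd $m$ gives $qf_0^2$ on the left, and summing over even $m$ gives $qf_1^2$. Every product $f_mf_{m+1}$ with $m\ge1$ appears once on each right-hand side, with comparable coefficients. Therefore $qf_0^2\lesssim f_0f_1+qf_1^2$, and all $f_m\lesssim1/q$ for $q\ge1$.

The real part of the resolvent equation gives $\sum_md_mf_{|m|}^2=f_0$. Splitting the sum in Eq. (4) at $|m|=K=q^{1/(1+\alpha)}$, we get

$$\sum_m|C^0_{m0}|^2\lesssim\frac K{q^2}+\frac1{qK^\alpha}\lesssim q^{-2+1/(1+\alpha)} .$$

The integral (4) thus converges for every $\alpha>0$.

**A bound on the density.** For class II we need the joint density of $(\mathbf r,\theta)$ in the kink-free motion to satisfy

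$$p_t\lesssim1+t^{-Q},\qquad Q=2+9/\alpha .\tag{6}$$

We use a resolvent method from the theory of enhanced dissipation. Wei's theorem [10] states that an m-accretive operator $H$ obeys $\|e^{-tH}\|\le e^{\pi/2-t\Psi}$. Here $\Psi$ is the infimum of $\|(H-iz)f\|$ over real $z$ and $\|f\|=1$.

Take $H=L^0+iq\cos\theta$, $\|f\|=1$, and $\|(H-iq\omega)f\|=\epsilon$. The real part of the scalar product with $f$ gives $\mathcal E(f)\equiv\sum_m\lambda_m^0|\hat f_m|^2\le\epsilon$.

Let $\chi$ be the function $(\cos\theta-\omega)/\xi$ clipped to $[-1,1]$, and let $E$ be the set $|\cos\theta-\omega|\le\xi$. Since $\chi$ has Lipschitz constant $1/\xi$, we have $\mathcal E(\chi f)\lesssim\epsilon+\xi^{-2}$. The imaginary part of the scalar product with $\chi f$ then gives

$$q\,\xi\int_{\theta\notin E}|f|^2\lesssim\epsilon+\sqrt\epsilon/\xi .$$

The set $E$ has length $\lesssim\sqrt\xi$. Splitting the harmonics of $f$ at $|m|=K$ gives $\int_E|f|^2\lesssim K\sqrt\xi+\epsilon K^{-\alpha}$. Suitable $K\asymp(1+\epsilon)^{1/\alpha}$ and $\xi\asymp K^{-2}$ make this integral less than $1/2$. It follows that $q\lesssim(1+\epsilon)^{1+4/\alpha}$, so $\Psi\gtrsim q^{\alpha/(\alpha+4)}$ at large $q$.

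Now write $e^{-tH}$ as a product of three equal factors. The kernels of the outer two are dominated pointwise by the kernel at $q=0$. The kernel of $e^{-tH}$ is therefore bounded by a constant times $\|e^{-tH/3}\|\sum_me^{-2t\lambda^0_m/3}$. Integration over $\mathbf q$ gives Eq. (6).

**Class II.** Cut the path into three equal parts. If $M(t)>\eta$, the kink-free angle oscillates by more than $\eta/4$ on one of these parts or on a continuation.

Doob's inequality for $e^{\pm z\theta}$ bounds the probability of this event by $2\exp(-z\eta/8+\mathrm{const}\cdot tz^2e^{z\delta})$. With $z=|\ln t|/2\delta$, the bound is $\lesssim t^{\eta/16\delta}$ for $t\le1$.

At least one of the three parts contains neither this event nor the kink. Fix the rest of the path and apply Eq. (6) to that part. The bound passes to the whole path, because $d^2r\,d\theta$ is invariant under composition with rigid motions on either side.

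Since $\int V=1$, the weight per unit $t$ is $\lesssim t^{\eta/16\delta-Q}$ for $t\le1$. For $t>1$ it is $\lesssim e^{-\gamma t}$. Choosing $\delta<\eta/16Q$ makes the total weight finite.

### C. Thin loops

Let $z_i(s)=\int_0^se^{i\theta_i}ds'$, $i=1,2$, be the legs, each in the frame of its initial direction. They are independent kink-free paths. Both move steadily away from the origin, so leg $i$ reaches the radius $\rho$ at a unique time $s_i(\rho)$.

The loop closes when $z_1=e^{i\phi}z_2$. Trade the kink angle for $\phi$ and integrate out $\delta^2(\mathbf r)$ in polar coordinates. This gives

$$\phi=\phi_\rho\equiv\arg z_1(s_1)-\arg z_2(s_2),\qquad S=\int_0^\rho\rho'(\phi_\rho-\phi_{\rho'})\,d\rho' ,$$

with the Jacobian $\rho^{-1}(ds_1/d\rho)(ds_2/d\rho)$.

Write $M=M(2\rho)$. Then $ds_i/d\rho=1+O(M^2)$, the kink angle is $\pi+O(M)$, $|\phi_\rho|\le2M$, and $|S|\le2M\rho^2$. Consequently

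$$\langle\!\langle F\rangle\!\rangle_{\rm III}=4\pi^2\int_0^{1/2}\frac{d\rho}\rho\,\big\langle V(\phi_\rho)\,[w_\pi+O(M+\rho)]\,F\big\rangle_{\rm III}.\tag{7}$$

The class restriction implies $M\le\eta$, and it fails with probability $O(\rho)$.

The typical angle and the typical magnetic phase are

$$h=(2D\rho)^{1/\alpha},\qquad\beta=b\rho^2h .$$

Removing the jumps larger than $xh$ and applying Kolmogorov's inequality to the rest gives

$$\mathrm{Prob}(M>xh)\lesssim x^{-\alpha}.\tag{8}$$

As $\rho\to0$, the process $(\theta_1-\theta_2)(\rho u)/h$ converges in law to the stable process $Z(u)$ with $\langle e^{ikZ(u)}\rangle=e^{-u|k|^\alpha}$. Nonlinear terms are of relative order $M^2$. Hence, jointly in law,

$$\frac{\phi_\rho}h\to\Phi=\int_0^1(1-u)\,dZ,\qquad\frac S{\rho^2h}\to A=\int_0^1\frac{u(1-u)}2\,dZ .\tag{9}$$

Convergence in law is not sufficient, because $V$ may be singular and $\cos bS$ oscillates. We therefore single out one variable $j$ by writing $\theta_1(s)=\tilde\theta(s)+je(s)$.

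- For $\alpha=2$, let $j$ be the increment of $\theta_1$ over $(\rho/3,2\rho/3)$, and let $e$ rise linearly from 0 to 1 on this interval. Then $j$ is Gaussian, is independent of $\tilde\theta$, and has density $\lesssim1/h$.
- For $\alpha<2$, let $j$ be the largest jump in that interval, and let $e$ be the unit step at its time $\tau$. By the Mecke formula [11], averaging amounts to integrating with $w(j)\,dj\,d\tau$ over $j_0<|j|<\delta$. Here $\tilde\theta$ is an independent kink-free path, and $j_0$ is the size of its largest jump in the interval. The density of $j$ is thus $\lesssim h^{-1}(h/j_0)^{1+\alpha}$. All moments of $h/j_0$ are bounded, since $\mathrm{Prob}(j_0<x)\lesssim\exp[-\mathrm{const}\,(h/x)^\alpha]$.

The values of $j$ for which $M\le\eta$ form an interval. Differentiation at a fixed radius $\rho'\le\rho$ gives

$$\rho'\frac{\partial\phi_{\rho'}}{\partial j}=\int_0^{s_1}e(s)\,\frac{\cos[\theta_1(s)-\theta_1(s_1)]}{\cos[\theta_1(s_1)-\arg z_1]}\,ds=\int_0^{\rho'}e\,ds+O(\rho'M^2).$$

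So $\partial\phi_\rho/\partial j\asymp1$. For $\alpha<2$ we also get $\partial S/\partial j=\tau(\rho-\tau)/2+O(\rho^2M^2)$. Two estimates follow.

First, for $\alpha\ge1$,

$$\big\langle V(\phi_\rho)\,(1+M/h)^{1/2}\big\rangle_{M\le\eta}\lesssim h^{1-\alpha}.\tag{10}$$

Where $|\phi_\rho|>h$, this follows from $V\lesssim h^{1-\alpha}$ and Eq. (8). Where $|\phi_\rho|\le h$, the linearized expression for $\phi_\rho$ shows that $M\lesssim\tilde M+h$, with $\tilde M$ the value of $M$ at $j=0$. Change the variable from $j$ to $\phi_\rho$, use $\int_{-h}^hV\,d\phi\lesssim h^{2-\alpha}$, and apply Hölder's inequality.

For $\alpha<2$, the same argument shows that the region $|\phi_\rho|<xh$ contributes $O(x^{2-\alpha})h^{1-\alpha}$. For $\alpha=2$, the $j$ integration removes $\delta(\phi_\rho)$ and leaves a bounded Gaussian factor, which converges under Brownian scaling. In both cases we may pass to the limit (9) in Eq. (7) at fixed $\beta$.

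Second, for $\alpha=1$,

$$\big|\langle\cos bS\rangle_{M\le\eta}\big|\lesssim\beta^{-1}+\rho^{1/2}.\tag{11}$$

To see this, insert $1=2(\partial S/\partial j)/[\tau(\rho-\tau)]+O(M^2)$. The error term averages to $O(\rho^{1/2})$ by Eq. (8). Integrate the main term by parts in $j$. The total variation of $w$ on $j_0<|j|<\delta$, endpoints included, is $\lesssim j_0^{-2}$. The result is $\lesssim\rho\langle j_0^{-2}\rangle/(b\rho^2)\lesssim1/\beta$.

## III. Results and discussion

### A. The high-field law

For every kernel of Sec. II A and every $\gamma>0$, as $b\to\infty$,

$$\frac{\Delta\sigma}{G_0}=\begin{cases}O(1),&0<\alpha<1,\\[3pt] \dfrac{2\pi}3\,w_\pi D\,\ln b+O(1),&\alpha=1,\\[8pt] \big[\mathcal C_\alpha\,w_\pi D^{1-2\nu}+o(1)\big]\,b^{\nu},&1<\alpha\le2 .\end{cases}\tag{12}$$

The exponent and the positive coefficient are

$$\nu=\frac{\alpha-1}{2\alpha+1},\qquad
\mathcal C_\alpha=\frac{\pi\alpha\,\Gamma(1+2\nu)}{2\cdot4^{\nu}}\int_{-\infty}^\infty dy\,|y|^{\alpha-2}\big[U_0(y)^{-2\nu}-U_1(y)^{-2\nu}\big],\tag{13}$$

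where $U_a(y)=\int_0^1|(1-u)(y+au/2)|^\alpha du$.

By Sec. II B, it suffices to evaluate Eq. (7) with $F=1-\cos bS$. We use throughout the bound $F\lesssim\min(1,\beta^{1/2})(1+M/h)^{1/2}$.

**The case $\alpha<1$.** Here $V(\phi_\rho)\lesssim M^{1-\alpha}$. By Eq. (8), its average is bounded by a positive power of $\rho$. The thin loops therefore have finite weight as well.

**The case $\alpha=1$.** Here $V=D/2\pi+O(|\phi|)$. Up to terms of order $\rho^{-1/2}$ in the integrand, Eq. (7) becomes

$$2\pi w_\pi D\int_0^{1/2}\frac{d\rho}\rho\,\langle1-\cos bS\rangle_{M\le\eta},\qquad\beta=2Db\rho^3 .$$

The region $\beta<1$ contributes $O(1)$. In the region $\beta>1$, the cosine contributes $O(1)$ by Eq. (11), and the unity gives $\frac13\ln b+O(1)$.

**The case $\alpha>1$.** Change to the variable $\beta$, using

$$\frac{d\rho}\rho=\frac\alpha{2\alpha+1}\frac{d\beta}\beta,\qquad h^{1-\alpha}=\Big(\frac b{4D^2\beta}\Big)^\nu .$$

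By Eq. (10), the integrand divided by $b^\nu$ is $\lesssim\beta^{-1-\nu}\min(1,\beta^{1/2})$. This is integrable because $0<\nu\le1/5$. Dominated convergence gives

$$\frac{\Delta\sigma}{G_0}\simeq\frac{4\pi^2\alpha\,w_\pi D}{2\alpha+1}\Big(\frac b{4D^2}\Big)^\nu\int_0^\infty\frac{d\beta}{\beta^{1+\nu}}\,\big\langle v(\Phi)(1-\cos\beta A)\big\rangle .$$

Here $v(\Phi)=c|\Phi|^{1-\alpha}/2D$ for $\alpha<2$, and $v=\delta(\Phi)$ for $\alpha=2$. In both cases its Fourier transform is $\alpha(\alpha-1)|k|^{\alpha-2}/2$. Put $k=\beta y$. By Eq. (9), $\langle e^{ik\Phi+ia\beta A}\rangle=e^{-\beta^\alpha U_a(y)}$. The $\beta$ integral is now a gamma function, and Eq. (13) follows. This completes the derivation of Eq. (12).

The case $\alpha=2$ describes a smooth potential together with short-range defects. Here $U_0=y^2/3$ and $U_1=(y+\frac18)^2/3+\frac1{320}$, which give $\mathcal C_2=2\sqrt3\,\pi^{3/2}5^{-1/10}\Gamma(9/10)$. If point defects supply a fraction $p$ of the momentum relaxation rate, then $w_\pi=p/2\pi$ and $D=1-p$, so

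$$\frac{\Delta\sigma}{G_0}\simeq\frac{\sqrt{3\pi}\,\Gamma(9/10)}{5^{1/10}}\,p(1-p)^{3/5}b^{1/5}\approx2.79\,p(1-p)^{3/5}b^{1/5}.\tag{14}$$

Either kind of disorder alone gives a bounded magnetoconductance. In the mixture, the defect reverses the electron, and the smooth potential separates the two legs so that they enclose flux.

### B. Ionized impurities: exact solution

For unscreened charges in the plane of the layer,

$$w(\vartheta)=\frac1{4\pi\sin^2(\vartheta/2)},\qquad\lambda_m=|m|,\qquad V(\phi)=\frac1{2\pi}.$$

The weight $V$ does not depend on the return angle. Thus the plain count of closed paths used in Ref. [5] is exact for this kernel, with the nonbackscattering terms included. Only $C_{00}$ is needed.

At $b=0$, Eq. (5) has $d_m=\gamma+|m|$ and is the recurrence of the modified Bessel functions. Hence $f_m\propto I_{\gamma+m}(q)$, and

$$C_{00}(q)=\frac{I_\gamma(q)}{qI_\gamma'(q)}.\tag{15}$$

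At $b>0$, put $x=b/2$. Then $\mathbf n\cdot\boldsymbol\Pi=\sqrt x\,(a^\dagger e^{i\theta}+ae^{-i\theta})$, where $a$ lowers the Landau index. The state with Landau index $N$ and $m=0$ couples only to the chain $(N+m,m)$, $m\ge-N$. Eliminating the two halves of the chain gives

$$C_{00}^{(N)}=\frac1{\gamma+\Sigma_N^++\Sigma_N^-},\qquad\Sigma_N^+=R(N+1,x),\qquad\Sigma_N^-=R(-N,-x),$$

$$R(\mu,z)=\cfrac{\mu z}{\gamma+1+\cfrac{(\mu+1)z}{\gamma+2+\dots}} .$$

To sum this fraction, let $Y={}_1F_1(\mu;\kappa;z)$. Differentiating Kummer's equation $k$ times shows that $r_k=zY^{(k+1)}/Y^{(k)}$ obeys

$$r_k=\frac{(\mu+k)z}{\kappa-z+k+r_{k+1}} .$$

For $\kappa=\gamma+1+z$ this is the recurrence of $R$. The fraction for $\Sigma^-_N$ terminates. The fraction for $\Sigma_N^+$ has positive elements and converges by the Seidel–Stern test, so its recurrence has only one positive solution. Therefore

$$\Sigma_N^+=\frac{x(N+1)}{\gamma+1+x}\,\frac{{}_1F_1(N+2;\gamma+2+x;x)}{{}_1F_1(N+1;\gamma+1+x;x)},\qquad
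\Sigma_N^-=x\,\frac{L_{N-1}^{(\gamma+1-x)}(-x)}{L_N^{(\gamma-x)}(-x)},\tag{16}$$

where $L_N^{(\cdot)}$ are Laguerre polynomials and $\Sigma_0^-=0$. For all $b>0$ and $\gamma>0$,

$$\frac{\Delta\sigma}{G_0}=\lim_{\epsilon\to0}\left[\int_0^\infty dq\,e^{-\epsilon q^2}\frac{I_\gamma(q)}{I'_\gamma(q)}-b\sum_{N=0}^\infty\frac{e^{-\epsilon b(2N+1)}}{\gamma+\Sigma_N^++\Sigma_N^-}\right].\tag{17}$$

For $\gamma,\,b(N+1)\ll1$ we have $\Sigma_N^++\Sigma_N^-\simeq b(N+\frac12)$, which is the spectrum underlying Eq. (1).

The regulator $e^{-\epsilon\Pi^2}$ in Eq. (17) needs justification. It replaces $\delta^2(\mathbf r)$ in Eq. (2) by a Gaussian. In the field, $\epsilon$ becomes $b^{-1}\tanh\epsilon b$, and a factor $1/\cosh\epsilon b$ appears. Each term in Eq. (17) is $O(\epsilon^{-1/2})$, so this mismatch is $O(\epsilon^{3/2})$.

For paths longer than a fixed $t_0$, the smearing disappears in the limit. Shorter paths have $|S|\le t^2$. They contribute at most $b^2t_0^2$ times the smeared second moment of $t$, which is $\int dq\,e^{-\epsilon q^2}\partial_\gamma^2(I_\gamma/I_\gamma')$. This moment is bounded uniformly in $\epsilon$, because

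$$\frac{I_\gamma}{I_\gamma'}=1+\frac1{2q}+\frac{3-4\gamma^2}{8q^2}+\dots$$

Letting $t_0\to0$ establishes Eq. (17).

Since $D=1$ and $w_\pi=1/4\pi$, Eq. (12) gives the prefactor $1/6$. The constant term can also be found:

$$\frac{\Delta\sigma}{G_0}=\frac16\ln\frac b{48}+J(\gamma)+\gamma+\frac14-\frac{\gamma_E}3+o(1),\qquad b\to\infty,\tag{18}$$

where $\gamma_E$ is Euler's constant and

$$J(\gamma)=\lim_{q_0\to\infty}\left[\int_0^{q_0}\Big(\frac{I_\gamma}{I'_\gamma}-1\Big)dq-\frac12\ln q_0\right].$$

To derive Eq. (18), split the loops at the length $t_0$. Let $b\to\infty$ first and $t_0\to0$ afterwards.

*Short loops.* Classes I and II drop out in this limit. Equation (9) gives $\langle\cos\beta A\rangle=e^{-\beta/12}=e^{-b\rho^3/6}$, and Eq. (11) controls large $\beta$. The contribution is

$$\frac12\int_0^{t_0/2}\frac{d\rho}\rho\big(1-e^{-b\rho^3/6}\big)+o(1)=\frac16\Big(\ln\frac{bt_0^3}{48}+\gamma_E\Big)+o(1).$$

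*Long loops.* The starting point and the three largest jumps cut a loop into four rigid arcs. Given the arcs, the three jump angles have a density. Closure leaves a one-parameter family of hinged quadrilaterals, along which $S$ is analytic and nonconstant. So $S$ has a density, and the cosine term vanishes by the Riemann–Lebesgue lemma.

What remains is the weight of these loops. By Sec. II B and Eq. (7), the weight of lengths in $dt$ is $e^{-\gamma t}dt/2t$ plus an integrable remainder. The weight of $t>t_0$ is therefore $\mathcal K(\gamma)-\frac12\ln t_0+o(1)$, where $\mathcal K=-\frac12(\ln\gamma+\gamma_E)+o(1)$ as $\gamma\to\infty$.

Both $\mathcal K'''$ and $J'''$ equal $-\langle\!\langle t^3\rangle\!\rangle$. For $J$ this follows from Eq. (15) and the second-moment bound above. Thus $\mathcal K-J$ is a polynomial in $\gamma$, and it is fixed by its behavior at large $\gamma$. With $P=\sqrt{\gamma^2+q^2}$, Debye's expansion [12] reads

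$$\frac{I_\gamma}{I_\gamma'}=\frac qP+\frac{q^3}{2P^4}+O\Big(\frac q{P^3}\Big).$$

It gives $J=-\gamma-\frac12\ln\gamma-\frac14+o(1)$. Hence $\mathcal K=J+\gamma+\frac14-\frac12\gamma_E$, and adding the short loops gives Eq. (18).

For $\gamma\ll1$, the ratio $I_\gamma/I_\gamma'$ is $q/(\gamma+q^2/2)$ at $q\ll1$. At $q\gg\sqrt\gamma$ it is $I_0/I_1=d\ln(qI_1)/dq$. Matching the two gives $J\simeq-\ln\gamma-\frac12\ln2\pi$, so

$$\frac{\Delta\sigma}{G_0}\simeq\ln\frac1\gamma+\frac16\ln b-1.51,\qquad b\gg1 .\tag{19}$$

### C. Application to real structures

Screening, or a finite correlation length of the potential, cuts the forward peak off at some angle $\vartheta_0$. The loops responsible for Eq. (12) turn by angles $h\sim b^{-1/(2\alpha+1)}$. We therefore expect the new laws in the window $1\ll b\ll\vartheta_0^{-3}$ for Coulomb scattering, and $1\ll b\ll\vartheta_0^{-5}$ for mixed disorder. In both cases $b\ll k_Fl$ is also required. These windows are estimates; we have not calculated the crossover to saturation beyond them.

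The growth is proportional to $w_\pi$, which a spacer suppresses exponentially. This is consistent with the early saturation found for remote doping in Ref. [6]. By Eq. (14), adding background defects to such a structure should reverse that trend.

In summary:

1. When backscattering is present, the weak-localization magnetoconductance is bounded at high field if and only if the forward peak is weaker than the Coulomb one. Otherwise Eq. (1), which always saturates, cannot describe it with any prefactor or fitted $\gamma$.
2. For unscreened ionized impurities, Eq. (17) replaces such a fit at all classically weak fields. Its ballistic prefactor $1/6$ is independent of impurity density and temperature, and arises without electron-electron interaction.
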